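\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathrm E}\def\d{\mathrm d}
\def\1{{\bf 1}}\def\la{\lambda}\def\vep{\varepsilon}\def\ii{\mathrm i}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Scaling limits of long-range dependent random fields on $\Z^d$\\ over arbitrary summation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
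We describe all limit laws of standardized sums of a long-range dependent random field over arbitrary finite sets $A_n\subset\Z^d$ with $|A_n|\to\infty$. Each limit is a sum $\sigma N+\sum_jV_j(\mu_j)$ of independent terms, where $N$ is normal, the $V_j$ are classical scaling limits of the field, and the measures $\mu_j$ are read off from the sets. The theorem applies to linear fields, to square integrable functions of Gaussian fields, and to the critical Ising model in every dimension $d\ge2$. For functions of Hermite rank at least two, and for the planar Ising model, all such laws occur, and the central limit theorem holds if and only if a Lindeberg-type condition on balls is satisfied. Taking rectangles gives the complete anisotropic scaling diagram in any dimension. We also prove that the critical Ising magnetization is asymptotically normal over all sets when $d\ge4$, and over long boxes when $d=3$.
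\end{abstract}

{\small\noindent{\it Keywords:} scaling transition; long-range dependence; non-central limit theorem; profile decomposition; critical Ising model}

\section{Introduction}

Let $X=\{X(t);t\in\Z^d\}$ be a centered stationary random field (RF) with covariance $r(t)=\E X(0)X(t)$, $r(0)>0$. Put $S(A):=\sum_{t\in A}X(t)$. We ask for the limit laws of
\begin{equation}\label{problem}
\widetilde S(A_n):=S(A_n)/\sqrt{\Var S(A_n)},\qquad |A_n|\to\infty,
\end{equation}
when nothing else is assumed about the finite sets $A_n\subset\Z^d$.

Under weak dependence the shape of $A_n$ matters little \cite{Bol}. Under long-range dependence (LRD), the classical theory treats dilations of one fixed set. For functions of a Gaussian RF, the limit is then a multiple Wiener--It\^o integral \cite{DM,Taq}, in contrast with the normal limit under summable covariances \cite{BM}; see also \cite{LR,MN}. The corresponding limit for the critical planar Ising model was constructed in \cite{CGN}.

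Puplinskait\.e and Surgailis \cite{PS15} found that other limits appear over the rectangles
\begin{equation}\label{rect}
\Pi_{\la,\gamma}(x):=\prod_{i=1}^d[1,\la^{\gamma_i}x_i],\qquad x,\gamma\in\R^d_+,\quad\la\to\infty .
\end{equation}
The limit changes abruptly with $\gamma$ (the \emph{scaling transition}), and the family of all limits is the \emph{scaling diagram}. Surgailis \cite{Sur} computed this diagram for linear RFs on $\Z^3$, leaving open $d>3$ and the boundary values of the parameters. A different model with Gaussian limits is treated in any dimension in \cite{BDW}. For nonlinear RFs, the same field can have Gaussian limits over some product sets and non-Gaussian limits over others. This was shown in \cite{PS17} for $d=2$, and in \cite{LMNP1,LMNP2} for separable and Gneiting covariances. In all these works the sets range over a family with finitely many parameters. The closure in law of a Wiener chaos is described in \cite{HMP,Ass}, but that description does not say which laws come from the sums of a given RF.

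We solve problem \eqref{problem} for a class of RFs that contains linear, Gaussian subordinated and critical Ising fields. To state the answer in the simplest case, let $r(t)\sim c|t|^{-\alpha}$, $0<\alpha<d$, and let $V$ be the classical scaling limit of $X$. The limit laws in \eqref{problem} are \emph{exactly} the laws of
\begin{equation}\label{answer}
\sigma N+\sum_{j\ge1}V_j(\mu_j),\qquad \sigma^2+c\sum_{j\ge1}\iint\frac{\mu_j(\d x)\mu_j(\d y)}{|x-y|^{\alpha}}=1 .
\end{equation}
Here $N$ is standard normal, the $V_j$ are copies of $V$, all of these are independent, and the $\mu_j$ are nonnegative measures on $\R^d$. The $\mu_j$ are the limits of the suitably normalized counting measure of $A_n$, viewed at all locations and scales. For Hermite rank at least two, and for the planar Ising model, the limit is normal if and only if
\begin{equation}\label{crit0}
\sup_{x,\,R\ge1}|A_n\cap B(x,R)|^2R^{-\alpha}=o\Big(\sum_{s,t\in A_n}(1+|s-t|)^{-\alpha}\Big).
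\end{equation}
To our knowledge these statements are new even for $d=1$. They explain the scaling transition: a sequence of rectangles \eqref{rect} produces either one measure, carried by a coordinate subspace, or none. Our general theorem requires neither a power law for $r$ nor uniqueness of $V$. It therefore applies unconditionally to the Ising model in $d=3$ and $d=4$.

The proof adapts concentration-compactness \cite{Lio}, in the form of the profile decomposition of \cite{Ger}, to the sets $A_n$. Pieces of $A_n$ are decoupled in the manner of Newman \cite{New80}. Cutting into pieces is not sufficient, because the same points can generate both $V_j(\mu_j)$ and a part of $\sigma N$ (Remark \ref{mixed}). We separate these two in Lemma \ref{smooth}, by a differential equation for the characteristic function of the kind used in \cite{Bol}.

Section 2 introduces the assumptions and verifies them for the three models. Section 3 constructs the limit variables. The main results are stated in Section 4 and proved in Section 5. We do not treat infinite variance, nonlinear functions of non-Gaussian linear RFs, or convergence in function spaces.

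\smallskip
{\it Notation.} The positive constants $c,C$ may change from line to line, and $\asymp$ means that the ratio lies between two such constants. Convergence in law and of finite-dimensional distributions are written $\limd$ and $\limfdd$. A sum over a subset of $\R^d$ runs over its lattice points. Covariances of complex variables are bilinear.

\section{Preliminaries}

\subsection{Energy and concentration}

Fix anisotropy exponents $b_1,\dots,b_d\ge1$ and put
\[
D:=\sum_ib_i,\qquad \la\circ x:=(\la^{b_1}x_1,\dots,\la^{b_d}x_d),\qquad \rho(x):=\max_i|x_i|^{1/b_i}.
\]
Then $\rho(x-y)$ is a metric. Its closed balls $B(x,R)$, $x\in\R^d$, $R\ge1$, contain $\asymp R^D$ lattice points. Our first assumption concerns second moments.

\smallskip\noindent{\bf(A1)} There are a positive definite function $K\ge0$ on $\Z^d$, a function $g>0$ on $[1,\infty)$ and $\kappa>0$ such that, for $t\in\Z^d$ and $1\le\ell\le R$,
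\[
|r(t)|\le K(t)\le Cg(\rho(t)\vee1),\qquad \sum_{\rho(t)\le R}K(t)\asymp R^Dg(R),\qquad g(R)\le C(\ell/R)^{2\kappa}g(\ell).
\]
The middle relation implies $g(R)\ge c(\ell/R)^Dg(\ell)$.

A \emph{weight} is a finitely supported function $f:\Z^d\to\R$. Put $S(f):=\sum_tf(t)X(t)$, $\tau_uf:=f(\cdot-u)$, $|f|(B):=\sum_{t\in B}|f(t)|$, and
\[
\ip fh:=\sum_{s,t}|f(s)||h(t)|K(s-t),\qquad \|f\|^2:=\ip ff,\qquad [f]:=\sup_{x,\,R\ge1}|f|(B(x,R))\,g(R)^{1/2}.
\]
We call these the \emph{mutual energy}, the \emph{energy} and the \emph{concentration}. A sequence of weights is \emph{bounded} if $\sup_n\|f_n\|<\infty$.

The norm $\|\cdot\|$ is shift invariant and increasing in $|f|$, and $|\Cov(S(f),S(h))|\le\ip fh$. For disjoint sets $B_j$ we have $\sum_j\|f\1_{B_j}\|^2\le\|f\|^2$. By the triangle inequality, convolving $f$ with a probability distribution increases neither $\|f\|$ nor $\Var S(f)$.

\begin{lem}\label{basic}
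Assume {\rm(A1)}. Then $[f]\le C\|f\|$, and for $R\ge1$
\begin{equation}\label{pot}
\sum_{s:\,\rho(s-t)\ge R}|f(s)|K(s-t)\le C[f]\,g(R)^{1/2}.
\end{equation}
If $h$ is supported in a ball of radius $\ell\ge1$, the pairs at distance at least $R$ contribute at most $C[f][h](g(R)/g(\ell))^{1/2}$ to $\ip fh$.
\end{lem}

\begin{proof}
Let $B=B(x,R)$. The convolution of $|f|\1_B$ with the uniform distribution on $B(0,3R)$ is at least $cR^{-D}|f|(B)$ on $B(x,2R)$. Since $\|\1_{B(x,2R)}\|^2\ge cR^{2D}g(R)$, the first claim follows. The shell $2^jR\le\rho(s-t)<2^{j+1}R$ contributes at most $C[f]g(2^jR)^{1/2}\le C2^{-j\kappa}[f]g(R)^{1/2}$ to \eqref{pot}. Sum over $j\ge0$. Summing \eqref{pot} against $|h(t)|$ gives the last claim.
\end{proof}

\subsection{Admissible random fields}

\begin{defn}
The RF $X$ is \emph{admissible} if it satisfies (A1) and the following conditions.

\smallskip\noindent{\bf(A2)} The family $\{S(f)^2:\|f\|\le1\}$ is uniformly integrable.

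\smallskip\noindent{\bf(A3)} If $f_n,h_n$ are bounded and $\ip{f_n}{h_n}\to0$, then $\Cov(e^{\ii S(f_n)},e^{\ii S(h_n)})\to0$.

\smallskip\noindent{\bf(A4)} Let $\la_n\to\infty$ and $u_n\in\Z^d$, $\rho(u_n)=o(\la_n)$. Let $f_n,h_n$ be bounded, with supports contained in $B(0,C\la_n)$ and at distance at least $c\la_n$ from each other. Then
\[
\E\big[(S(h_n)-S(\tau_{u_n}h_n))\,e^{\ii S(f_n)}\big]\to0 .
\]
\end{defn}

Since $\sum_t|h_n(t)|\le Cg(\la_n)^{-1/2}$, condition (A4) holds if, uniformly in $t\in\operatorname{supp}h_n$,
\begin{equation}\label{point}
\E\big[(X(t)-X(t+u_n))e^{\ii S(f_n)}\big]=o(g(\la_n)^{1/2}).
\end{equation}

A function $F$ is \emph{homogeneous of degree} $-\alpha$ if it is positive and continuous on $\R^d\setminus\{0\}$ and $F(\la\circ x)=\la^{-\alpha}F(x)$. Below, $0<\alpha<D$, and $L$ is a positive continuous slowly varying function on $[1,\infty)$. We consider three models.

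\smallskip\noindent{\bf(Lin)} $X(t)=\sum_sa(t-s)\vep(s)$, where the $\vep(s)$ are i.i.d.\ with mean $0$ and variance $1$. As $\rho(t)\to\infty$, $a(t)\sim a_\infty(t)$, a homogeneous function of degree $-(D+\alpha)/2$. The RF of \cite{Sur}, with decay exponents $q_i$ and $Q=\sum1/q_i\in(1,2)$, is the case $b_i=\bar q/q_i$, $\alpha=\bar q(2-Q)$, $\bar q=\max q_i$.

\smallskip\noindent{\bf(Gau)} $X(t)=G(Y(t))$, where $Y$ is a stationary Gaussian RF with mean $0$ and variance $1$. The function $G=\sum_{m\ge k}c_mH_m$ is square integrable, with Hermite rank $k\ge1$. The covariance of $Y$ satisfies $r_Y(t)\sim(L(\rho(t))F(t))^{1/k}$, with $F$ homogeneous of degree $-\alpha$.

\smallskip\noindent{\bf(Is)} $X$ is the nearest-neighbour ferromagnetic Ising model on $\Z^d$, $d\ge2$, in infinite volume, at the critical temperature and in zero field. Here all $b_i=1$.

\smallskip
We use the following known facts about (Is). Put $\chi(R):=\sum_{\rho(t)\le R}r(t)$.
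\begin{itemize}
\item[(I1)] $|\Cov(e^{\ii S(f)},e^{\ii S(h)})|\le C\sum_{s,t}|f(s)||h(t)|r(s-t)$ \cite{New80}.
\item[(I2)] $0\le\E\prod_jX(t_j)\le\E\prod_jZ(t_j)$, where $Z$ is the centered Gaussian RF with covariance $r$ \cite{New75}.
\item[(I3)] $r(t)\le r(s)$ whenever $\rho(t)\ge d\rho(s)$ \cite{MMS}, \cite[Sec.~5]{ADC}.
\item[(I4)] For $d\ge3$ and $1\le\ell\le R$, $\chi(R)/R^2\le C\chi(\ell)/\ell^2$ \cite[Thm.~5.6]{ADC}.
\item[(I5)] Let $\vartheta$ be the reflection in a hyperplane $\{t_i=m/2\}$ or $\{t_i+t_j=m\}$, $m\in\Z$, $i\ne j$. The law of $X$ is $\vartheta$-invariant, and $\E[\Phi\,\vartheta\bar\Phi]\ge0$ for every function $\Phi$ of finitely many spins on one side of the hyperplane (reflection positivity \cite{FILS}).
\item[(I6)] For $d=2$, $\la^{m/8}\E\prod_{j\le m}X(\lfloor\la x_j\rfloor)$ converges to a continuous limit $s_m$, locally uniformly over distinct points \cite[Thm.~1.2, Rem.~1.4]{CHI}. Write $x_{ij}$ for the Euclidean distances and $a_1=x_{12}x_{34}$, $a_2=x_{13}x_{24}$, $a_3=x_{14}x_{23}$. Then, for some $c_0>0$,
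\[
s_2=c_0x_{12}^{-1/4},\qquad s_4^2=c_0^4\,\frac{a_1+a_2+a_3}{2\sqrt{a_1a_2a_3}}.
\]
\end{itemize}

\begin{prop}\label{adm}
The RFs {\rm(Lin)}, {\rm(Gau)} and {\rm(Is)} are admissible. One can take $g(R)=R^{-\alpha}$ for {\rm(Lin)} and $g(R)=R^{-\alpha}L(R)$ for {\rm(Gau)}. For {\rm(Is)} one can take $K=r$, with $g(R)=R^{-1/4}$ if $d=2$ and $g(R)=R^{-d}\chi(R)$ if $d\ge3$.
\end{prop}

\begin{proof}
In the first two models let $K(t)$ be a large multiple of $\sum_{j\ge0}g(2^j)\prod_i(1-2^{-jb_i}|t_i|)_+$. This function is positive definite and $\asymp g(\rho(t)\vee1)$. By regular variation, (A1) reduces to the bound $|r|\le K$.

\smallskip\noindent{\it Model (Lin).} Let $\rho(t)\asymp\la$ and consider $\sum_s|a(s)a(t+s)|$. The regions $\rho(s)\le\eta\la$, $\rho(t+s)\le\eta\la$ and $\rho(s)\ge\la/\eta$ contribute $O(\eta^{(D-\alpha)/2}+\eta^\alpha)\la^{-\alpha}$. The rest is a Riemann sum. Hence the whole sum is $O(\la^{-\alpha})$, and for $\rho(u)=o(\la)$
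\begin{equation}\label{lin}
r(t)\sim\int a_\infty(x)a_\infty(t+x)\d x,\qquad \sum_s|a(s)-a(s+u)||a(t+s)|=o(\la^{-\alpha}).
\end{equation}
Write $S(f)=\sum_sc_f(s)\vep(s)$, where $c_f(s)=\sum_tf(t)a(t-s)$. Splitting $\vep(s)$ into a bounded centered part and a part of small variance gives (A2). The covariance in (A3) is at most $\sum_s|c_f(s)c_h(s)|\le C\ip fh$ in modulus. Finally, $|\E\vep(s)e^{\ii S(f)}|\le|c_f(s)|$. By \eqref{lin}, the left side of \eqref{point} is therefore $o(\la^{-\alpha})\sum|f|=o(\la^{-\alpha/2})$.

\smallskip\noindent{\it Model (Gau).} We have $r=\sum_mm!c_m^2r_Y^m$, so we can arrange that $K\ge|r|$ and $K\ge|r_Y|^k$. Deleting the Hermite terms of order above $M$ changes $S(f)$ by at most $(\sum_{m>M}m!c_m^2)^{1/2}\|f\|$ in $L^2$. Conditions (A2)--(A4) are preserved under such limits, so we may assume that $G$ is a polynomial. Then (A2) follows from hypercontractivity. We use the standard Gaussian calculus of \cite{NP}. Represent $Y(t)$ by unit vectors $\xi_t$ of a Hilbert space, with $\xi_s\cdot\xi_t=r_Y(s-t)$.

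For (A3) we estimate contractions, as in \cite{NR}. Let $Y^\theta=\theta Y+\sqrt{1-\theta^2}\,Y'$, with $Y'$ an independent copy of $Y$. By the Gaussian interpolation formula,
\[
|\Cov(e^{\ii S(f)},e^{\ii S(h)})|\le\int_0^1\E\Big|\sum_{s,t}f(s)h(t)r_Y(s-t)G'(Y(s))G'(Y^\theta(t))\Big|\d\theta .
\]
Put $f_m:=\sum_sf(s)\xi_s^{\otimes m}$. By the product formula, the integrand is at most $C$ times the largest norm of the contractions $f_m\otimes_jh_{m'}$, where $k\le m,m'\le\deg G$ and $1\le j\le m\wedge m'$. The square of such a norm equals
\[
\sum_{s,s',t,t'}f(s)f(s')h(t)h(t')\,r_Y(s-t)^jr_Y(s'-t')^jr_Y(s-s')^{m-j}r_Y(t-t')^{m'-j}.
\]
Take absolute values and lower the four exponents to $l,l,k-l,k-l$, where $l=j\wedge k$. H\"older's inequality then gives the bound $\ip fh^{2l/k}(\|f\|\|h\|)^{2-2l/k}$. This proves (A3).

For \eqref{point}, put $y:=g(\la)^{1/k}$. Gaussian integration by parts and telescoping show that $\E[(H_m(Y(t))-H_m(Y(t+u)))e^{\ii S(f)}]$ is a sum of $m$ terms $\E\,\partial_{v_1}\cdots\partial_{v_m}e^{\ii S(f)}$. In each term one direction is $\xi_t-\xi_{t+u}$, and the others are $\xi_t$ or $\xi_{t+u}$. For $s\in\operatorname{supp}f$ we have $v_i\cdot\xi_s=O(y)$, with $o(y)$ for the direction $\xi_t-\xi_{t+u}$. The derivative of $S(f)$ in $j$ of these directions is $\sum_sf(s)G^{(j)}(Y(s))\prod_i(v_i\cdot\xi_s)$. With $l=j\wedge k$, its second moment is at most
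\[
Cy^{2j}\sum_{s,s'}|f(s)f(s')||r_Y(s-s')|^{k-l}\le Cy^{2j}\|f\|^{2-2l/k}\Big(\sum|f|\Big)^{2l/k}\le Cy^{2j-l}\le Cy^j .
\]
It is $o(y^j)$ if the direction $\xi_t-\xi_{t+u}$ is present. By the chain rule and hypercontractivity, each of the $m$ terms is $o(y^{m/2})$. As $m\ge k$, this gives \eqref{point}.

\smallskip\noindent{\it Model (Is).} Condition (A1) follows from (I6) if $d=2$, and from (I3), (I4) if $d\ge3$. Conditions (A2) and (A3) follow from (I2) and (I1).

It suffices to prove (A4) along subsequences on which the measures $\nu_n(E):=\ip{f_n\1_{\la_nE}}{f_n}$ converge weakly to a finite measure $\nu$. We mostly omit the index $n$. Put $U_f:=r*|f|$. By \eqref{pot}, $U_f(t)\le C\|f\|g(\la)^{1/2}$ when $t$ is at distance at least $c\la/2$ from $\operatorname{supp}f$.

Fix $\vep>0$. Consider the vectors $v=e_i$ and $v=e_i+e_j$, $i\ne j$, where the $e_i$ are the coordinate vectors. Call $v$ \emph{good at} $x$ if the hyperplane through $x$ normal to $v$ has $\nu$-measure less than $\vep^2$.

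\emph{Claim.} Let $t_n/\la_n\to x$, with $t_n$ at distance at least $2c\la_n/3$ from $\operatorname{supp}f_n$. Let $v$ be good at $x$, and let $m_n=o(\la_n)$ be integers. Then
\begin{equation}\label{claim}
\limsup_n\,g(\la)^{-1/2}\big|\E[(X(t)-X(t+mv))e^{\ii S(f)}]\big|\le C\vep .
\end{equation}

To prove this, write $f=f^-+f^0+f^+$ according to whether $(s-t)\cdot v$ lies below, in or above $[-3\eta\la,3\eta\la]$. For a small fixed $\eta>0$ and large $n$ we have $\|f^0\|\le\vep$. Expanding the exponentials and applying (I2) gives
\[
\big|\E X(t)(e^{\ii S(f)}-e^{\ii S(f-f^0)})\big|\le U_f(t)e^{\|f\|^2/2}-U_{f-f^0}(t)e^{\|f-f^0\|^2/2}\le C\vep g(\la)^{1/2}.
\]
The same bound holds at $t+mv$. Let $\Phi^\pm:=e^{\ii S(f^\pm)}$, and let $T$ be the shift by $-v$. By stationarity, it remains to compare $\E[X(t)\,T^m\Phi^-\,T^m\Phi^+]$ with $\E[X(t)\Phi^-\Phi^+]$. We shift one factor at a time. The two steps are symmetric, so we treat only the shift of $\Phi^-$.

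Let $\vartheta$ be the reflection in the hyperplane $(s-t)\cdot v=-j_0$, where $j_0:=\lfloor\eta\la\rfloor$. Put $a(j):=\E[T^j\Phi^-\,\vartheta\bar\Phi^-]$. The Cauchy--Schwarz inequality for the form in (I5) gives
\[
\big|\E[(T^m\Phi^--\Phi^-)X(t)\Phi^+]\big|^2\le\big(a(0)-2a(m)+a(2m)\big)\,\E\big[X(t)X(\vartheta t)e^{\ii S(w)}\big],\qquad w:=f^+-\vartheta f^+ .
\]
By (I2), the last factor is at most $(r(t-\vartheta t)+U_w(t)U_w(\vartheta t))e^{\|w\|^2/2}\le C_\eta\,g(\la)$. Each $T^{-j}\vartheta$ is again a reflection of the type in (I5). Applying (I5) to $\Phi^-$ and to $T\Phi^--\Phi^-$ shows that $a(j)$, $j\ge-j_0$, is a convex sequence with values in $[0,1]$. Hence $0\le a(j)-a(j+1)\le1/(j+j_0+1)$, and the first factor is $O(|m|/j_0)=o(1)$. This proves the Claim.

For each $v$, only finitely many hyperplanes normal to $v$ have measure at least $\vep^2$. So for $x$ outside a finite set $E_\vep$, the vectors that are not good at $x$ do not span $\R^d$. They are then orthogonal to some $z\ne0$; say $z_i\ne0$. Thus $e_i$ is good, and for each $j\ne i$ at least one of $e_j$, $e_i+e_j$ is good. The good vectors therefore contain a basis of $\Z^d$.

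Expand $u_n$ in this basis and apply \eqref{claim} $d$ times. By compactness, for any $\delta>0$ and large $n$, the left side of \eqref{point} is at most $C\vep g(\la)^{1/2}$ in modulus, for all $t\in\operatorname{supp}h_n$ outside the $\delta\la$-neighbourhood of $\la E_\vep$. Inside this neighbourhood it is at most $Cg(\la)^{1/2}$, by (I2). The $|h_n|$-mass of the neighbourhood is at most $C|E_\vep|\delta^\kappa g(\la)^{-1/2}$. Letting $\delta\to0$ and then $\vep\to0$ proves (A4).
\end{proof}

\section{Limiting random fields}

Let $X$ be admissible. For continuous compactly supported $\varphi$ put
\[
V_\la(\varphi):=\la^{-D}g(\la)^{-1/2}\sum_t\varphi(\la^{-1}\circ t)X(t).
\]
If $\operatorname{supp}\varphi\subset B(0,M)$, the weight in this sum has norm at most $C_M\sup|\varphi|$. So every sequence $\la_n\to\infty$ has a subsequence along which $V_{\la_n}\limfdd V$, a stationary linear random functional. We call any such $V$ a \emph{scaling limit} of $X$. By (A2), second moments converge as well.

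Fix a smooth even probability density $p$ supported in $B(0,1)$, and let $p_\vep(x):=\vep^{-D}p(\vep^{-1}\circ x)$. Fix continuous functions $\zeta_M$ with $\1_{B(0,M)}\le\zeta_M\le\1_{B(0,2M)}$. For a signed Radon measure $\mu$ define
\begin{equation}\label{Vmu}
V(\mu):=\lim_{M\to\infty}\lim_{\vep\to0}V((\zeta_M\mu)*p_\vep),
\end{equation}
provided that both limits exist in $L^2$.

\begin{defn}
An admissible RF is \emph{regular} if $g(R)=R^{-\alpha}L(R)$ with $0<\alpha<D$, if $r(t)\sim L(\rho(t))r_\infty(t)$ with $r_\infty$ homogeneous of degree $-\alpha$, and if $V_\la\limfdd V$ as $\la\to\infty$. We then put $r_\infty(0):=\infty$ and denote by $\mathcal M$ the set of nonnegative measures with
\[
\mathcal E(\mu):=\iint r_\infty(x-y)\mu(\d x)\mu(\d y)<\infty .
\]
A regular RF is \emph{strictly non-Gaussian} if $V(\mu)$ is non-Gaussian for every nonzero $\mu\in\mathcal M$.
\end{defn}

\begin{thm}\label{exist}
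{\rm(i)} Let $X$ be regular. Then $\Var S(f)\asymp\|f\|^2$ uniformly over weights $f\ge0$. For $\mu\in\mathcal M$, the variable $V(\mu)$ exists and $\Var V(\mu)=\mathcal E(\mu)$.

{\rm(ii)} The RFs {\rm(Lin)} and {\rm(Gau)} are regular, and so is {\rm(Is)} for $d=2$.

{\rm(iii)} The RFs {\rm(Gau)} with $k\ge2$ and {\rm(Is)} with $d=2$ are strictly non-Gaussian.
\end{thm}

\begin{proof}
(i) We have $r(t)\ge cg(\rho(t)\vee1)$ outside a finite set. Let $u$ be uniform on $B(0,R)$. For large $R$,
\[
(r*u*u)(t)\ge cg(\rho(t)+2R)-CR^{-D}\1(\rho(t)\le3R).
\]
Since $R^Dg(R)\to\infty$, we can fix $R$ so that $r*u*u\ge cK$. Then $\Var S(f)\ge\Var S(f*u)\ge c\|f\|^2$.

Pairs at distance at most $\eta\la$ contribute $O(\eta^{D-\alpha})$ to the limit of $\Var V_\la(\varphi)$, and the other pairs form a Riemann sum. Thus $V$ has covariance kernel $r_\infty$. Treating $\rho(x)\ge2\vep$ and $\rho(x)<2\vep$ separately, we find $r_\infty*p_\vep\le Cr_\infty$. So $r_\infty*p_\vep*p_{\vep'}$ is dominated by $Cr_\infty$, and it tends to $r_\infty$ off the origin as $\vep,\vep'\to0$. A measure in $\mathcal M$ has no atoms. Dominated convergence now gives \eqref{Vmu} and the formula for the variance.

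(ii) For (Lin), use \eqref{lin}. The coefficients of the $\vep(s)$ in $V_\la(\varphi)$ are uniformly $O(\la^{-D/2})$, so Lindeberg's theorem gives a Gaussian limit.

For (Gau), $r_\infty=k!c_k^2F$. The convergence of $V_\la$ is the theorem of \cite{DM} when all $b_i=1$; here is an argument for any $b_i$. The Hermite terms of order above $k$ have covariance $o(g)$ and vanish in the limit. Let $W$ be the generalized Gaussian RF with covariance $F^{1/k}$, and put
\[
W^\vep_\la(x):=g(\la)^{-1/(2k)}\la^{-D}\sum_tp_\vep(x-\la^{-1}\circ t)Y(t).
\]
The covariance of $W_\la^\vep$ converges locally uniformly to that of $W*p_\vep$. Hence the integrated Wick power $c_k\int\varphi\,{:}(W^\vep_\la)^k{:}$ converges in law to $c_k\int\varphi\,{:}(W*p_\vep)^k{:}$. Its squared $L^2$ distance from $V_\la(\varphi)$ tends to
\[
k!c_k^2\iint\varphi(x)\varphi(y)\big[F-2(F^{1/k}*p_\vep)^k+(F^{1/k}*p_\vep*p_\vep)^k\big](x-y)\,\d x\,\d y .
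\]
This vanishes as $\vep\to0$, by the domination used in (i). The same domination gives the $L^2$ limit $V(\varphi):=\lim_{\vep\to0}c_k\int\varphi\,{:}(W*p_\vep)^k{:}$. Thus $V_\la\limfdd V$.

For (Is), the convergence is proved in \cite{CGN}. It also follows from (I6) by the method of moments, since (I2) controls the diagonals and makes $V_\la(\varphi)$ uniformly sub-Gaussian.

(iii) For (Gau), $V(\mu)$ is a nonzero element of the $k$th Wiener chaos. It is therefore non-Gaussian when $k\ge2$ \cite[Ch.~5]{NP}.

For (Is), (I2) and the domination in (i) allow us to pass to the limit in fourth moments in \eqref{Vmu}. So the fourth cumulant of $V(\mu)$ equals $\int(s_4-c_0^2\sum_ia_i^{-1/4})\,\d\mu^{\otimes4}$. Ptolemy's inequality $a_1\le a_2+a_3$ implies $a_1\le\sqrt{a_1a_2}+\sqrt{a_1a_3}$, and likewise for $a_2,a_3$. Adding these three inequalities gives
\[
s_4^2\le c_0^4\sum_ia_i^{-1/2}<\Big(c_0^2\sum_ia_i^{-1/4}\Big)^2.
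\]
Hence the cumulant is strictly negative.
\end{proof}

\section{The main results}

A \emph{window} is a sequence $(t_n,\la_n)$ with $t_n\in\Z^d$ and $\la_n\to\infty$. Two windows are \emph{orthogonal} if
\[
\frac{\la_n}{\la_n'}+\frac{\la_n'}{\la_n}+\frac{\rho(t_n-t_n')}{\la_n+\la_n'}\to\infty .
\]
Weights $f_n$ have \emph{profile} $\mu$ in the window $(t_n,\la_n)$ if
\[
g(\la_n)^{1/2}\sum_tf_n(t)\,\varphi(\la_n^{-1}\circ(t-t_n))\to\int\varphi\,\d\mu
\]
for all continuous compactly supported $\varphi$. By Lemma \ref{basic}, a bounded sequence has a profile in any given window along some subsequence. Profiles have no atoms, because $|\mu|(B(x,\eta))\le C\eta^\kappa$ for $\eta\le1$.

\begin{thm}\label{main}
Let $X$ be admissible, and let $f_n$ be a bounded sequence of weights with $\max_t|f_n(t)|\to0$. There are a subsequence and an at most countable family of pairwise orthogonal windows $(t_n^j,\la_n^j)$ with the following properties.

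{\rm(i)} In the $j$th window, $f_n$ has a profile $\mu_j$ and $|f_n|$ has a nonzero profile. In every window orthogonal to all of them, $|f_n|$ has profile $0$.

{\rm(ii)} $V_{\la_n^j}\limfdd V_j$, the variables $V_j(\mu_j)$ exist, and
\begin{equation}\label{decomp}
S(f_n)\limd\sigma N+\sum_jV_j(\mu_j),\qquad\sigma^2=\lim_n\Var S(f_n)-\sum_j\Var V_j(\mu_j).
\end{equation}
Here $N$ is standard normal, $N,V_1,V_2,\dots$ are independent, and the series converges in $L^2$.

In particular, if $[f_n]\to0$, the family is empty and the limit is normal.
\end{thm}

For a finite set $A$ put
\[
\Delta(A):=\sup_{x,\,R\ge1}\frac{|A\cap B(x,R)|^2\,g(R)}{\Var S(A)} .
\]

\begin{thm}\label{sets}
Let $X$ be regular, with scaling limit $V$.

{\rm(i)} A probability law is the limit of $\widetilde S(A_n)$ for some finite sets with $|A_n|\to\infty$ if and only if it is the law of
\[
\sigma N+\sum_{j\ge1}V_j(\mu_j),\qquad\mu_j\in\mathcal M,\quad\sigma^2+\sum_j\mathcal E(\mu_j)=1,
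\]
where the $V_j$ are copies of $V$ and $N,V_1,V_2,\dots$ are independent.

{\rm(ii)} Let $|A_n|\to\infty$. If $\Delta(A_n)\to0$, then $\widetilde S(A_n)\limd N$. If $X$ is strictly non-Gaussian, the converse also holds.
\end{thm}

For a regular RF, Theorem \ref{exist}(i) gives $\Var S(A)\asymp\sum_{s,t\in A}g(\rho(s-t)\vee1)$. So the condition $\Delta(A_n)\to0$ is purely geometric, as in \eqref{crit0}. Our first corollary says that the classical comparison of $\alpha$ with $d$ becomes a comparison of $\alpha$ with the dimension of the set.

\begin{cor}\label{dim}
Let $X$ be regular and strictly non-Gaussian, with $L\equiv1$. Let $A_n$ have diameter $\la_n\to\infty$. Suppose that, for some $s>0$, $|A_n\cap B(t,R)|\asymp R^s$ uniformly in $n$, $t\in A_n$ and $1\le R\le\la_n$. Then $\widetilde S(A_n)\limd N$ if and only if $s\le\alpha$.
\end{cor}

Next we describe the scaling diagram. For $\gamma\in\R_+^d$ put $\beta_i:=\gamma_i/b_i$. Let $\beta$ be the largest of the numbers $\beta_1,\dots,\beta_d$ for which $\sum_{i:\beta_i\ge\beta}b_i>\alpha$. Let $J_-,J_0,J_+$ be the sets of indices with $\beta_i<\beta$, $\beta_i=\beta$ and $\beta_i>\beta$. We list the arguments of $r_\infty$ in these three groups. Put
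\[
D_+:=\sum_{i\in J_+}b_i\le\alpha,\qquad H:=\sum_{i\notin J_+}\gamma_i+\frac12\sum_{i\in J_+}\gamma_i-\frac\beta2(\alpha-D_+),\qquad [0,x]_0:=\prod_{i\in J_0}[0,x_i].
\]

\begin{cor}\label{diagram}
Let $X$ be regular with $L\equiv1$, and put $S_\la(x):=\la^{-H}S(\Pi_{\la,\gamma}(x))$.

{\rm(i)} If $J_+=\emptyset$, then $S_\la(x)\limfdd V(m_x)\prod_{i\in J_-}x_i$. Here $m_x$ is Lebesgue measure on the rectangle $[0,x]_0$ in the coordinate subspace $\R^{J_0}$.

{\rm(ii)} If $0<D_+<\alpha$, then $S_\la$ converges in finite-dimensional distributions to the centered Gaussian RF with covariance
\[
\prod_{i\in J_-}x_iy_i\prod_{i\in J_+}(x_i\wedge y_i)\int_{[0,x]_0}\int_{[0,y]_0}\int_{\R^{J_+}}r_\infty(0,s-t,u)\,\d u\,\d t\,\d s .
\]

{\rm(iii)} If $D_+=\alpha$, then $(\log\la)^{-1/2}S_\la$ converges in finite-dimensional distributions to the centered Gaussian RF with covariance
\[
(\beta_+-\beta)\prod_{i\notin J_+}x_iy_i\prod_{i\in J_+}(x_i\wedge y_i)\int_{u\in\R^{J_+},\,1\le\rho(u)\le e}r_\infty(0,0,u)\,\d u,\qquad\beta_+:=\min_{i\in J_+}\beta_i .
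\]
\end{cor}

For (Lin) with $d=3$, parts (i) and (ii) give the main theorem of \cite{Sur}. The limit in (iii) is a multiple of a fractional Brownian sheet with all indices equal to $1$ or $1/2$, as conjectured there for the boundary cases. For a strictly non-Gaussian RF, the limit is non-Gaussian exactly in case (i).

\begin{cor}\label{ising}
Let $X$ be the critical Ising model, and let $|A_n|\to\infty$.

{\rm(i)} If $d=2$, the limit laws of $\widetilde S(A_n)$ are those in \eqref{answer} with $\alpha=1/4$. The central limit theorem holds if and only if \eqref{crit0} holds.

{\rm(ii)} If $d=3$ and $A_n$ is a box with sides $n_1\le n_2\le n_3$, where $n_3/n_2\to\infty$, then $\widetilde S(A_n)\limd N$.

{\rm(iii)} If $d\ge4$, then $\widetilde S(A_n)\limd N$ with no condition on the sets.
\end{cor}

Part (iii) rests on the Gaussianity of the scaling limits \cite{Aiz,Fro,ADC}, and extends it from continuous test functions to all sets.

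\begin{rem}\label{mixed}
Take a regular RF with $d=b_1=1$ and $L\equiv1$. Let $A_n=\{m,2m,\dots,nm\}$, where $m^\alpha\sim n^{1-\alpha}$. There is one profile, a multiple of Lebesgue measure on $[0,1]$. The diagonal term $nr(0)$ is a positive fraction of $\Var S(A_n)$, so $\sigma>0$ as well. Every macroscopic part of $A_n$ contributes to both terms of \eqref{decomp}.
\end{rem}

\section{Proofs of the main results}

For a centered $\xi\in L^2$ put $\Psi(\xi):=e^{\Var\xi/2}\,\E e^{\ii\xi}$, and write $\Psi(f):=\Psi(S(f))$. Thus $\Psi(\xi)=1$ when $\xi$ is normal. The map $\Psi$ is Lipschitz on bounded subsets of $L^2$. By (A3), bounded sequences satisfy
\begin{equation}\label{mult}
\ip{f_n}{h_n}\to0\quad\Longrightarrow\quad\Psi(f_n+h_n)-\Psi(f_n)\Psi(h_n)\to0 .
\end{equation}
The letter $\omega$ stands for a nondecreasing function with $\omega(0+)=0$.

\begin{lem}\label{diffuse}
If $f_n$ is bounded and $[f_n]\to0$, then $\Psi(f_n)\to1$.
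\end{lem}

\begin{proof}
Fix $\delta>0$. We cut pieces off $f_n$ as long as the remainder $h$ has $\|h\|^2\ge\delta$. Let $R\ge1$ be the least power of $2$ such that $\|h\1_{B(x,R)}\|^2\ge\delta$ for some $x$. Since $[f_n]\to0$, we have $R\ge2$ for large $n$. The ball $B(x,2R)$ is covered by a bounded number of balls of radius $R/2$. By minimality, $\|h\1_{B(x,2R)}\|^2\le C\delta$.

Let $B=B(x,R')$, with $R'$ uniformly distributed on $[R,2R]$. Two points at distance at most $\eta R$ are separated by $B$ with probability at most $\eta$. The other pairs are estimated by Lemma \ref{basic}. So for some value of $R'$,
\[
\ip{h\1_B}{h\1_{B^c}}\le\eta\|f_n\|^2+C\eta^{-D/2}[f_n]^2 .
\]
This is $o(1)$ if $\eta=\eta_n\to0$ slowly enough. We remove the piece $h\1_B$.

Each step lowers the energy by at least $\delta$, so there are at most $C/\delta$ steps. Including the final remainder, we obtain pieces $h_j$ with $\|h_j\|^2\le C\delta$ and $\sum_j\|h_j\|^2\le C$. By \eqref{mult}, $\Psi(f_n)=\prod_j\Psi(h_j)+o(1)$. Taylor's formula and (A2) give $|\Psi(h_j)-1|\le\|h_j\|^2\omega(\delta)$. Let $\delta\to0$.
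\end{proof}

A bounded sequence $f_n$ is \emph{carried} by the window $(t_n,\la_n)$ if
\begin{align}
\lim_{\eta\to0}\limsup_n\sup_x\|f_n\1_{B(x,\eta\la_n)}\|&=0,\label{car1}\\
\lim_{M\to\infty}\limsup_n\|f_n\1_{B(t_n,M\la_n)^c}\|&=0.\label{car2}
\end{align}
Then $|f_n|$ has profile $0$ in every orthogonal window $(t_n',\la_n')$. To see this, pass to a subsequence and use $[\,\cdot\,]\le C\|\cdot\|$. If $\la_n'/\la_n\to0$, apply \eqref{car1}. If $\la_n'\asymp\la_n$, apply \eqref{car2}. If $\la_n'/\la_n\to\infty$, apply \eqref{car2} together with $|f_n|(B(t_n,M\la_n))=o(g(\la_n')^{-1/2})$.

The next lemma is the central step. It shows that smoothing such a weight only removes an independent Gaussian summand.

\begin{lem}\label{smooth}
Let $f_n$ be carried by $(0,\la_n)$ and supported in $B(0,C\la_n)$. Let $P_n$ be convolution with a probability distribution on $\Z^d\cap B(0,o(\la_n))$. Then $\Psi(f_n)-\Psi(P_nf_n)\to0$.
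\end{lem}

\begin{proof}
We first note that for every $\vep>0$ there is $C_\vep$ such that
\begin{equation}\label{prod}
|\Cov(S(z)S(h),e^{\ii S(w)})|\le\vep m^2+C_\vep m(\ip zw+\ip hw)\qquad\text{if }\|z\|,\|h\|\le2m,\ \|w\|\le C .
\end{equation}
By homogeneity we may take $m=1$, and then the left side is bounded. So it suffices to show that it tends to $0$ when $\ip zw+\ip hw\to0$. Apply (A3) to linear combinations of $z,h$ and multiples of $w$. It shows that $(S(z),S(h))$ and $S(w)$ are independent in every joint limit law. By (A2) the covariance tends to $0$, which proves \eqref{prod}.

Omit the index $n$. For $0\le\theta\le1$ put $f_\theta:=\theta f+(1-\theta)Pf$ and $\psi(\theta):=\E e^{\ii S(f_\theta)}$. We show that, for each $\theta$,
\begin{equation}\label{ode}
\psi'(\theta)+\Cov\big(S(f-Pf),S(f_\theta)\big)\psi(\theta)\to0 .
\end{equation}
Then $\frac{\d}{\d\theta}\Psi(f_\theta)\to0$ boundedly, and integration over $[0,1]$ proves the lemma.

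Fix $\eta>0$. Cover the support of $f$ by disjoint boxes $Q$ of a grid with sides $(\eta\la)^{b_i}$. Their number is bounded in $n$. Let $Q'$ and $Q''$ be the neighbourhoods of $Q$ of radii $\eta\la$ and $2\eta\la$. Put
\[
z_Q:=f\1_Q-P(f\1_Q),\qquad h_Q:=f_\theta\1_{Q'},\qquad w_Q:=f_\theta-h_Q,\qquad m_Q:=\|f\1_{Q''}\|,\qquad m:=\max_Qm_Q .
\]
For large $n$ we have $\|z_Q\|,\|h_Q\|\le2m_Q$. The sets $Q''$ have bounded overlap, and $\sum_Q|z_Q|\le|f|+P|f|$. Therefore, with $C$ independent of $\eta$,
\begin{equation}\label{overlap}
\sum_Qm_Q^2\le C,\qquad\sum_Q\big(\ip{z_Q}{w_Q}+\ip{h_Q}{w_Q}\big)\le C .
\end{equation}

The weight $z_Q$ is an average of differences $f\1_Q-\tau_u(f\1_Q)$ with $\rho(u)=o(\la)$. By (A4), $\E[S(z_Q)e^{\ii yS(w_Q)}]\to0$ for every real $y$. By (A2), the derivatives of these functions of $y$ are equicontinuous, so they also tend to $0$. In particular,
\begin{equation}\label{far}
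\E[S(z_Q)e^{\ii S(w_Q)}]\to0,\qquad\E[S(z_Q)S(w_Q)]\to0 .
\end{equation}

Now $\psi'(\theta)=\ii\sum_Q\E[S(z_Q)e^{\ii S(h_Q)}e^{\ii S(w_Q)}]$. Replace $e^{\ii S(h_Q)}$ by $1+\ii S(h_Q)$. Since $|e^{\ii y}-1-\ii y|\le2|y|(1\wedge|y|)$, condition (A2) bounds the error in the term $Q$ by $m_Q^2\omega(m)$. By \eqref{overlap} and the first relation in \eqref{far},
\[
\psi'(\theta)=-\sum_Q\E\big[S(z_Q)S(h_Q)e^{\ii S(w_Q)}\big]+O(\omega(m))+o(1).
\]
Apply \eqref{prod} to each term, and use \eqref{overlap} and $|\E e^{\ii S(w_Q)}-\psi(\theta)|\le2m$. This gives
\[
\psi'(\theta)=-\psi(\theta)\sum_Q\E[S(z_Q)S(h_Q)]+O\big(\omega(m)+\vep+(1+C_\vep)m\big)+o(1).
\]
By the second relation in \eqref{far}, the sum equals $\Cov(S(f-Pf),S(f_\theta))+o(1)$. By \eqref{car1}, $\limsup_nm\to0$ as $\eta\to0$. Letting $n\to\infty$, $\eta\to0$ and $\vep\to0$, in this order, proves \eqref{ode}.
\end{proof}

\begin{lem}\label{one}
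Let $f_n$ be carried by $(t_n,\la_n)$ and have profile $\mu$ there. Suppose that $V_{\la_n}\limfdd V$. Then $V(\mu)$ exists, $\Var V(\mu)\le\liminf_n\Var S(f_n)$, and $\Psi(f_n)\to\Psi(V(\mu))$.
\end{lem}

\begin{proof}
We may take $t_n=0$. Let $\zeta$ be continuous with compact support, and put $f_n^\zeta(t):=\zeta(\la_n^{-1}\circ t)f_n(t)$. Let $P_n^\vep$ be convolution with the probability distribution proportional to $p_\vep(\la_n^{-1}\circ u)$, $u\in\Z^d$. By the definition of a profile and the equicontinuity of the translates of $p_\vep$,
\[
\sup_t\big|\la_n^Dg(\la_n)^{1/2}P_n^\vep f_n^\zeta(t)-((\zeta\mu)*p_\vep)(\la_n^{-1}\circ t)\big|\to0 .
\]
Hence $S(P_n^\vep f_n^\zeta)-V_{\la_n}((\zeta\mu)*p_\vep)\to0$ in $L^2$. Let $\Gamma$ be the spectral measure of $V$, which exists by the Bochner--Schwartz theorem. Then
\[
\int|\widehat{\zeta\mu}|^2|\hat p_\vep|^2\d\Gamma=\lim_n\Var S(P_n^\vep f_n^\zeta)\le\liminf_n\Var S(f_n^\zeta).
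\]
By Fatou's lemma, $\widehat{\zeta\mu}\in L^2(\Gamma)$. By dominated convergence, $V((\zeta\mu)*p_\vep)$ has an $L^2$ limit $V(\zeta\mu)$ as $\vep\to0$, and $\Var V(\zeta\mu)\le\liminf_n\Var S(f_n^\zeta)$. Take $\zeta=\zeta_M-\zeta_{M'}$ and then $\zeta=\zeta_M$. In view of \eqref{car2}, this gives the existence of $V(\mu)$ and the bound on its variance.

If $\vep_n\to0$ slowly enough, then $\Psi(P_n^{\vep_n}f_n^{\zeta_M})\to\Psi(V(\zeta_M\mu))$. By Lemma \ref{smooth}, $\Psi(f_n^{\zeta_M})$ has the same limit. Let $M\to\infty$ and use \eqref{car2} again.
\end{proof}

\begin{lem}\label{extract}
Let $f_n$ be bounded and let $(t_n,\la_n)$ be a window. Along a subsequence there are restrictions $h_n$ of $f_n$ to subsets of $\Z^d$ such that $h_n$ is carried by the window, $|f_n-h_n|$ has profile $0$ in it, and $\ip{h_n}{f_n-h_n}\to0$.
\end{lem}

\begin{proof}
Take $t_n=0$. For $E\subset\R^d$ put $f_n^E:=f_n\1_{\la_n\circ E}$ and $\nu_n(E):=\ip{f_n^E}{f_n}\ge\|f_n^E\|^2$. Along a subsequence, $\nu_n$ converges vaguely to a finite measure $\nu$. Let $x_1,x_2,\dots$ be distinct points that include all atoms of $\nu$, and let $\nu^c$ be the atomless part of $\nu$. For $m\ge1$ choose $\eta_m>0$ so that
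\[
m\eta_m^\kappa\le1/m,\qquad\sum_{k\le m}\nu\big(B(x_k,\eta_m)\setminus\{x_k\}\big)\le1/m .
\]
Let $E_m$ be the compact set obtained from $B(0,m)$ by deleting the open balls of radius $\eta_m$ around $x_1,\dots,x_m$. By Lemma \ref{basic}, for large $n$,
\begin{equation}\label{e1}
g(\la_n)^{1/2}\,|f_n|\big(\la_n\circ(B(0,m)\setminus E_m)\big)\le Cm\eta_m^\kappa\le C/m .
\end{equation}

Let $\eta<\eta_m/2$ and $M>2m$. The complement of $E_m$ is covered by the balls $B(x_k,\eta)$, $k\le m$, by the set $\{\rho>M\}$, and by the compact set
\[
\{m\le\rho\le M\}\cup\bigcup_{k\le m}\{x:\eta\le\rho(x-x_k)\le\eta_m\}.
\]
By Lemma \ref{basic}, the mutual energies of $f_n^{E_m}$ with the first two parts are at most $Cm(\eta/\eta_m)^\kappa$ and $C(m/M)^\kappa$. Its mutual energy with the third part is at most the $\nu_n$-measure of that part. Letting $n\to\infty$, and then $\eta\to0$ and $M\to\infty$, we get
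\begin{equation}\label{e2}
\limsup_n\ip{f_n^{E_m}}{f_n-f_n^{E_m}}\le1/m+\nu(\rho\ge m).
\end{equation}
Since $E_m$ is compact, we also have, for every integer $l\ge1$,
\begin{align}
\limsup_n\nu_n(E_m\cap\{\rho\ge l\})&\le\nu(\rho\ge l),\label{e3}\\
\limsup_n\sup_x\nu_n(E_m\cap B(x,1/l))&\le\sup_x\nu^c(B(x,2/l))+\sum_{k>m}\nu\{x_k\}.\label{e4}
\end{align}
The supremum on the right of \eqref{e4} tends to $0$ as $l\to\infty$.

Let $m=m_n\to\infty$ so slowly that, at index $n$, the bounds \eqref{e1}--\eqref{e4} hold with error at most $1/m_n$ for all $l\le m_n$. Then $h_n:=f_n^{E_{m_n}}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f_n^0:=f_n$. Given $f_n^{j-1}$, pass to a subsequence on which $\delta_j:=\lim_n[f_n^{j-1}]$ exists. If $\delta_j=0$, stop. Otherwise choose balls that attain the supremum $[f_n^{j-1}]$ up to $o(1)$. Their radii $\la_n^j$ tend to infinity, because $\max|f_n|\to0$. Rounding their centres to lattice points gives the $j$th window.

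Pass to a further subsequence on which $V_{\la_n^j}\limfdd V_j$, and on which $f_n^{j-1}$ and $|f_n^{j-1}|$ have profiles in this window. Call the first profile $\mu_j$. The second is nonzero. Lemma \ref{extract} gives
\[
f_n^{j-1}=h_n^j+f_n^j,\qquad\ip{h_n^j}{f_n^j}\to0,
\]
where $h_n^j$ is carried by the $j$th window and has profile $\mu_j$ in it. We have $\liminf_n\|h_n^j\|\ge c\delta_j$ and $\sum_j\|h_n^j\|^2\le\|f_n\|^2$. So $\delta_j\to0$ if the procedure does not stop. Take a diagonal subsequence on which also $\Var S(f_n)\to s^2$.

For $i\le j$, the weights $|f_n^j|\le|f_n^i|$ have profile $0$ in the $i$th window. They have a nonzero profile in window $j+1$, if there is one. Hence the windows are pairwise orthogonal. A carried sequence has profile $0$ in orthogonal windows. So $f_n$ and $f_n^{j-1}$ have the same profile in the $j$th window, and so do their absolute values. In a window orthogonal to all of them, any subsequential profile of $|f_n|$ is also a profile of $|f_n^j|$ for every $j$. It gives mass at most $C_M\delta_{j+1}$ to $B(0,M)$, and therefore vanishes. This proves (i).

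The covariances between $S(h_n^1),\dots,S(h_n^J),S(f_n^J)$ tend to $0$. So Lemma \ref{one} gives $\sum_j\Var V_j(\mu_j)\le s^2$, and the series in \eqref{decomp} converges. For real $y$, \eqref{mult} and Lemma \ref{one} give
\[
\Psi(yf_n)=\Psi(yf_n^J)\prod_{j\le J}\Psi(yV_j(\mu_j))+o(1).
\]
By Lemma \ref{diffuse}, $\limsup_n|\Psi(yf_n^J)-1|$ is $0$ if $\delta_{J+1}=0$, and tends to $0$ as $\delta_{J+1}\to0$. Therefore
\[
\E e^{\ii yS(f_n)}\to e^{-y^2s^2/2}\prod_j\Psi(yV_j(\mu_j))=e^{-y^2\sigma^2/2}\prod_j\E e^{\ii yV_j(\mu_j)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Put $f_n:=\1_{A_n}/\sqrt{\Var S(A_n)}$. By Theorem \ref{exist}(i), this sequence is bounded and $\max f_n\le C|A_n|^{-1/2}$. Let $\mu$ be a profile of $f_n$. If $0\le\zeta(x,y)\le1$ is continuous, with compact support off the diagonal, then $\iint\zeta(x,y)r_\infty(x-y)\mu(\d x)\mu(\d y)\le\sup_n\|f_n\|^2$. Since $\mu$ has no atoms, it follows that $\mu\in\mathcal M$. Theorem \ref{main} now gives the necessity in (i).

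We have $[f_n]^2=\Delta(A_n)$, which gives the first assertion in (ii). If $\Delta(A_n)\ge c$ along a subsequence, then \eqref{decomp} holds along a further subsequence with $\mu_1\ne0$. By Cram\'er's theorem, a sum of two independent variables is normal only if both are normal. This gives the converse in (ii).

It remains to realize the laws in (i). The set of limit laws is closed, by a diagonal argument. In view of \eqref{Vmu}, it suffices to treat finitely many measures $\mu_j=\varphi_j\,\d x$, with $\varphi_j\ge0$ continuous and compactly supported.

Put $\pi_\la:=(\la^Dg(\la))^{-1/2}$, so that $\pi_\la\to0$. Form a random set $A^j$ by including each $t$ independently with probability $\pi_\la\varphi_j(\la^{-1}\circ t)$. Averaged over $A^j$, the variance of $\la^{-D/2}S(A^j)-V_\la(\varphi_j)$ is at most
\[
r(0)\la^{-D}\sum_t\pi_\la\varphi_j(\la^{-1}\circ t)=O(\pi_\la).
\]
So there are deterministic sets $A^j_\la$ with $\la^{-D/2}S(A_\la^j)\limd V(\varphi_j)$, and the variances converge. Let $A_\la^0$ consist of $\lfloor\sigma^2\la^D/r(0)\rfloor$ points. If these points are far enough apart, then $\la^{-D}\Var S(A^0_\la)\to\sigma^2$ and $[\la^{-D/2}\1_{A^0_\la}]\to0$, so the limit is $\sigma N$.

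Translate the sets $A^0_\la,A^1_\la,\dots$ so far apart that they are disjoint and their mutual energies tend to $0$. The weights $\la^{-D/2}\1_{A^j_\la}$ are bounded, by Theorem \ref{exist}(i). By (A3), the union of the sets has the required limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
The numerator of $\Delta(A_n)$ is $\asymp1\vee\la_n^{2s-\alpha}$. Since $g(\rho(t)\vee1)\asymp\sum_{j\ge0}2^{-j\alpha}\1(\rho(t)\le2^j)$, the denominator is $\asymp\la_n^s\sum_{1\le2^j\le\la_n}2^{j(s-\alpha)}$. The ratio tends to $0$ exactly when $s\le\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diagram}]
Put $n_i:=\la^{\gamma_i}$, $n:=\prod_in_i$, and
\[
v(R):=\prod_i(n_i\wedge R^{b_i}),\qquad w(R):=\la^{-2H}n\,v(R)R^{-\alpha}.
\]
Then $w(\la^\beta)=1$, and the slope of $\log w$ against $\log R$ is $\sum_{i:\la^{\beta_i}>R}b_i-\alpha$. In cases (i) and (ii), $w$ therefore decays like a power on both sides of $\la^\beta$. In case (iii), $w=1$ on $[\la^\beta,\la^{\beta_+}]$, and $w$ decays like a power outside this interval. We have
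\[
\Cov(S_\la(x),S_\la(y))=\la^{-2H}\sum_tr(t)\prod_iN_i(t_i),\qquad N_i(t_i):=\#\{s\in[1,n_ix_i]:s+t_i\in[1,n_iy_i]\}.
\]
Since $N_i(t_i)\le Cn_i\1(|t_i|\le Cn_i)$, the shell $R\le\rho(t)\vee1<eR$ contributes $O(w(R))$. This remains true with $K$ in place of $r$.

In cases (i) and (ii), only the shells with $R\asymp\la^\beta$ matter. Substitute $t_i=n_is_i$ for $i\notin J_+$ and $t_i=\la^{\beta b_i}u_i$ for $i\in J_+$. Then $\la^{\alpha\beta}r(t)\to r_\infty(0,(s_i)_{i\in J_0},u)$. The ratio $N_i/n_i$ tends to the length of $[0,x_i]\cap[-s_i,y_i-s_i]$ if $i\notin J_+$, and to $x_i\wedge y_i$ if $i\in J_+$. The Riemann sums converge to the expression in (ii). When $J_+=\emptyset$, this expression is the covariance of the RF in (i).

In case (iii), use the same substitution with $R$ in place of $\la^\beta$. Each shell with $\la^\beta\ll R\ll\la^{\beta_+}$ contributes asymptotically the expression in (iii) divided by $\beta_+-\beta$. The number of these shells is $\sim(\beta_+-\beta)\log\la$.

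To identify the laws, write a linear combination of values of $S_\la$ as $S(f_\la)$. In case (i), $f_\la$ is supported in $B(0,C\la^\beta)$. The shell estimate gives $\sup_x\|f_\la\1_{B(x,\eta\la^\beta)}\|^2\le C\eta^c$ for large $\la$. So $f_\la$ is carried by $(0,\la^\beta)$. Its profile $\mu$ is the corresponding combination of the measures $m_x\prod_{J_-}x_i$. We have shown that $\Var S(f_\la)\to\Var V(\mu)$, so Lemma \ref{one} gives $S(f_\la)\limd V(\mu)$.

In all cases $[f_\la]^2\le C\sup_Rw(R)v(R)/n$, and both $w(R)$ and $v(R)/n$ are at most $1$. In case (ii), $v(R)/n\to0$ uniformly for $R\le\la^{(\beta+\beta_+)/2}$, and $w(R)\to0$ uniformly for larger $R$. So $[f_\la]\to0$. In case (iii), $[(\log\la)^{-1/2}f_\la]\to0$. Lemma \ref{diffuse} gives Gaussian limits in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ising}]
Part (i) follows from Theorems \ref{exist} and \ref{sets}. In every dimension $\Var S(A)=\|\1_A\|^2\ge|A|$, so Theorem \ref{main} applies to $\widetilde S(A_n)$.

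For $d\ge4$, every subsequential limit of $\sum_t\varphi(t/\la)X(t)/\sqrt{\Var S(B(0,\la))}$ is normal. See \cite{Aiz,Fro} for $d\ge5$ and \cite[Prop.~1.4]{ADC} for $d=4$. Since $\Var S(B(0,\la))\asymp\la^{2d}g(\la)$, every $V_j$ in \eqref{decomp} is Gaussian, and so is every $V_j(\mu_j)$. This proves (iii).

For (ii) we show that $\Delta(A_n)\to0$. Suppose instead that $\Delta(A)\ge c$ along a subsequence $A=A_n$. Put $v(R):=\prod_i(n_i\wedge R)$. A ball of radius $R$ contains at most $Cv(R)$ points of $A$. For $1\le R\le n_3$, the box $A$ contains at least $cn_3/R$ disjoint boxes with sides $\lfloor n_i\wedge R\rfloor$. By Lemma \ref{basic},
\begin{equation}\label{needle}
\Var S(A)\ge c\,(n_3/R)\,v(R)^2g(R).
\end{equation}
So the radii that nearly attain the supremum in $\Delta(A)$ are at least $cn_3$, and consequently
\begin{equation}\label{upper}
\Var S(A)\le C|A|^2g(n_3).
\end{equation}
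For $n_2\le R\le n_3$ we have $v(R)=|A|R/n_3$. Thus \eqref{needle} and \eqref{upper} give $Rg(R)\le Cn_3g(n_3)$. The reverse inequality is (I4). Hence $\chi(R)\asymp R^2n_3g(n_3)$ in this range.

It follows that, for a large fixed $m$, $\chi(mR)\ge2\chi(R)$ whenever $n_2\le R\le n_3/m$. So some $t$ with $R<\rho(t)\le mR$ has $r(t)\ge cg(R)$. By (I3),
\[
r(s)\ge c\,n_3g(n_3)/\rho(s),\qquad n_2\le\rho(s)\le n_3/(3m).
\]
For each integer $j$ in this range, $A$ contains at least $c|A|^2/n_3$ pairs of points at distance $j$. Summing over $j$ gives $\Var S(A)\ge c|A|^2g(n_3)\log(n_3/(3mn_2))$. This contradicts \eqref{upper}.
\end{proof}

\end{document}
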